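\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}

\title[Sylow synchronization by counting generators]{Sylow synchronization in solvable groups\\ by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite solvable group such that, in every quotient of $G$ and for every prime $p$, two Sylow $p$-subgroups intersect in the $p$-core. Huang, Lisi, Rizzoli and Sabatini proved that, given Sylow subgroups $P_i$ of $G$ for distinct primes $p_i$, a single element $x$ satisfies $P_i\cap P_i^x=O_{p_i}(G)$ for all $i$. We give a short elementary proof. The tensor decomposition and the determinant and polynomial arguments of the original are replaced by one double count in a cyclic module.
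\end{abstract}

\maketitle

\section{Introduction}

All groups and vector spaces are finite. A group $G$ \emph{has $(*)_p$} if some two Sylow $p$-subgroups intersect in $O_p(G)$, the intersection of all of them.

Lisi and Sabatini \cite[Conjecture~A]{LS} conjectured that, given Sylow subgroups $P_1,\dots,P_n$ of a group $G$ for distinct primes, there is one $x\in G$ such that each $P_i\cap P_i^x$ is inclusion-minimal in $\{P_i\cap P_i^g:g\in G\}$. They proved this for groups of order $p^\alpha q^\beta$, for metanilpotent groups of odd order, and for large symmetric and alternating groups. Burness and Huang \cite{BH} proved it for non-alternating simple groups. The main theorem of Huang, Lisi, Rizzoli and Sabatini \cite[Theorem~1.1]{HLRS} establishes it for solvable groups all of whose quotients have $(*)_p$ for all $p$. This class contains the groups of odd order. (They also settle the remaining symmetric and alternating groups, by a separate argument that we do not revisit.)

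Their main theorem is the case $R_i=P_i$ of the following statement.

\begin{theorem}\label{main}
Let $p_1,\dots,p_n$ be distinct primes, and let $G$ be a solvable group such that every quotient of $G$ has $(*)_{p_i}$ for every $i$. Let $P_i$ and $R_i$ be Sylow $p_i$-subgroups of $G$. Then there is $x\in G$ such that
\[
P_i\cap R_i^x=O_{p_i}(G)\qquad\text{for all } i.
\]
\end{theorem}

\subsection*{The known proof}
The only earlier proof we know is that of \cite{HLRS}. It reduces the theorem to a statement about translated regular orbits of a nilpotent linear group \cite[Proposition~2.3]{HLRS}, and that statement contains the difficulty. It is proved by passing to an endomorphism field and writing each isotypic component as a tensor product of absolutely irreducible modules and a multiplicity space. The stabilizer conditions are then deduced from the nonvanishing of minors of flattenings of a tensor. After a suitable parametrization, these minors are shown to be nonzero polynomials of degree at most one in each variable, and a nonvanishing theorem for polynomials over finite fields finishes the argument.

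\subsection*{What is new}
Our contribution is a proof of the linear statement (Lemma~\ref{sync}) that uses none of this machinery. We study each Sylow subgroup through the cyclic submodules for the product of the \emph{other} Sylow subgroups. Two easy facts then suffice (Lemma~\ref{cyclic}): few vectors of a cyclic submodule fail to generate it, and a maximal cyclic submodule is either the whole space or has generators with trivial stabilizer. The only theorem of representation theory that we quote is Maschke's.

The plan of lifting from a quotient by means of translated vectors is due to \cite{HLRS}. So is the statement of Lemma~\ref{sync}, which appears as (2.1) inside their proof, and our two cases parallel theirs. Applying that statement directly to a minimal normal subgroup also shortens the induction. We need no Frattini reduction, no Fitting subgroup, and no passage of $(*)_p$ to normal subgroups.

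Sections~\ref{s:lin} and~\ref{s:proof} contain the whole proof. Section~\ref{s:more} records two consequences, one of which is the full conjecture for all metanilpotent groups.

\section{Two lemmas on linear groups}\label{s:lin}

Groups act on the right, and $C_K(v)$ is the stabilizer of $v$ in $K$. A $K$-module $W$ is \emph{cyclic} if it is spanned by the $K$-orbit of a single vector. Any such vector is a \emph{generator} of $W$.

\begin{lemma}\label{cyclic}
Let $K\le\GL(V)$, and suppose that $V$ is a sum of submodules isomorphic to one irreducible $K$-module $U$. Let $W$ be a cyclic submodule of $V$.
\begin{enumerate}
\item[(a)] If $t_1,\dots,t_n\in W$ and $n\le|Z(K)|$, then there is $a\in W$ such that each $a+t_i$ is a generator of $W$.
\item[(b)] If $W$ is maximal among the cyclic submodules and $W\ne V$, then $C_K(w)=1$ for every generator $w$ of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
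Every composition factor of $V$ is isomorphic to $U$. Also $K$ is faithful on $U$, since an element acting trivially on $U$ acts trivially on $V$.

(a) Let $b$ be the number of vectors of $W$ that are not generators. We count the pairs $(w,f)$ where $f\colon W\to U$ is a nonzero $K$-homomorphism and $w\in\ker f$.

A homomorphism is determined by the image of one generator, so there are fewer than $|U|$ choices for $f$. Each is onto, so its kernel has size $|W|/|U|$. Hence there are fewer than $|W|$ pairs.

A non-generator lies in a maximal submodule of $W$, hence in the kernel of some such $f$. Composing $f$ with the elements of $Z(K)$ gives $|Z(K)|$ homomorphisms with the same kernel. They are distinct because $f$ is onto and $K$ is faithful on $U$. Hence there are at least $|Z(K)|\,b$ pairs.

Thus $nb<|W|$. Each $t_i$ rules out exactly $b$ values of $a\in W$, so some value remains.

(b) Since $W\neq V$, some submodule $T\cong U$ is not contained in $W$. Suppose that $1\ne g\in K$ fixes $w$, and choose $u\in T$ with $ug\ne u$. The submodule generated by $w+u$ contains
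\[
(w+u)g-(w+u)=ug-u,
\]
a nonzero vector of the irreducible module $T$. So it contains $T$, hence $u$, hence $w$, and hence $W+T$. This contradicts the maximality of $W$.
\end{proof}

\begin{lemma}\label{sync}
Let $p,p_1,\dots,p_n$ be distinct primes. For each $i$, let $Q_i$ be a $p_i$-group acting linearly on an $\F_p$-space $V$, and suppose that the actions of $Q_i$ and $Q_j$ commute for $i\ne j$. Then for any $v_1,\dots,v_n,t_1,\dots,t_n\in V$ there is $a\in V$ such that
\[
C_{Q_i}(a+t_i)\le C_{Q_i}(v_i)\qquad\text{for all } i.
\]
\end{lemma}

\begin{proof}
Regard $V$ as a module for $Q_1\times\dots\times Q_n$. In a direct sum of modules, the stabilizer of a vector is the intersection of the stabilizers of its components, so solutions in the summands add up to a solution. By Maschke's theorem we may therefore assume that $V$ is irreducible. Replace each $Q_i$ by its image in $\GL(V)$, and discard the trivial images, which impose no condition. We may assume that $n\ge1$ groups remain.

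Put $K_i=\prod_{j\ne i}Q_j$. This is a direct product of $n-1$ groups with nontrivial centre, so
\[
|Z(K_i)|\ge 2^{n-1}\ge n.
\]
If $U$ is an irreducible $K_i$-submodule of $V$, then $V=\sum_{g\in Q_i}Ug$ by irreducibility. Each $Ug$ is a $K_i$-module isomorphic to $U$, because $g$ commutes with $K_i$. So Lemma~\ref{cyclic} applies to every $K_i$.

Let $W_i$ be a maximal cyclic $K_i$-submodule containing $v_i$. An element of $Q_i$ that fixes a generator $w$ of $W_i$ also fixes $wk$ for every $k\in K_i$, and so it fixes $v_i$. That is,
\begin{equation}\label{gen}
C_{Q_i}(w)\le C_{Q_i}(v_i)\qquad\text{for every generator $w$ of the $K_i$-module $W_i$.}
\end{equation}

Suppose first that $W_i=V$ for all $i$. The inequality $nb<|W|$ in the proof of Lemma~\ref{cyclic}(a) shows that, for each $i$, there are fewer than $|V|/n$ vectors $a$ for which $a+t_i$ fails to generate $V$ as a $K_i$-module. So some $a$ fails for no $i$, and we are done by \eqref{gen}.

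Otherwise, say $W_1\ne V$. Only the differences between the $t_i$ matter, so we may assume that $t_1=0$. Maschke's theorem gives a $K_1$-equivariant projection $\pi\colon V\to W_1$. By Lemma~\ref{cyclic}(a) there is $a\in W_1$ such that each of the $n$ vectors $a+\pi(t_i)$ generates the $K_1$-module $W_1$. For $i=1$ the required inclusion is \eqref{gen}. For $i>1$ we have $Q_i\le K_1$ and $\pi(a+t_i)=a+\pi(t_i)$, so Lemma~\ref{cyclic}(b) gives
\[
C_{Q_i}(a+t_i)\le C_{K_1}\bigl(a+\pi(t_i)\bigr)=1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Every Sylow $p_i$-subgroup contains $O_{p_i}(G)$, so it suffices to find $x$ with $P_i\cap R_i^x\le O_{p_i}(G)$ for all $i$. We use induction on $|G|$, the case $G=1$ being trivial.

Let $A$ be a minimal normal subgroup of $G$. It is an elementary abelian $p$-group for some prime $p$. Define $L_i\trianglelefteq G$ by $L_i/A=O_{p_i}(G/A)$. Induction applied to $G/A$ gives $y\in G$ such that
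\begin{equation}\label{lift}
P_i\cap R_i^{ya}\le L_i\qquad\text{for all $i$ and all $a\in A$.}
\end{equation}
We look for $x$ of the form $ya$. If $p_i=p$, then $L_i$ is a normal $p$-subgroup of $G$ and every $a$ works for this $i$. From now on we consider only the indices with $p_i\ne p$.

The group $Q_i=P_i\cap L_i$ is a Sylow $p_i$-subgroup of $L_i$, so $L_i=Q_iA$ and $Q_i\cap A=1$. We have the standard identity
\begin{equation}\label{cent}
Q_i\cap Q_i^u=C_{Q_i}(u)\qquad\text{for } u\in A.
\end{equation}
Indeed, if $g=h^u$ with $g,h\in Q_i$, then $h^{-1}g=[h,u]\in Q_i\cap A=1$, so $g=h$ commutes with $u$. The other inclusion is clear.

By $(*)_{p_i}$ and Sylow's theorem, $G$ has a Sylow $p_i$-subgroup $S_i$ with $P_i\cap S_i=O_{p_i}(G)$. Both $R_i^y$ and $S_i$ meet the normal subgroup $L_i=Q_iA$ in Sylow subgroups of $L_i$. Hence
\begin{equation}\label{conj}
R_i^y\cap L_i=Q_i^{t_i}\quad\text{and}\quad S_i\cap L_i=Q_i^{v_i}\qquad\text{for some } t_i,v_i\in A.
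\end{equation}

The groups $L_i/A$ are normal in $G/A$ and have coprime orders, so they commute with each other. As $A$ is abelian, the conjugation actions of the $Q_i$ on $A$ therefore commute. Lemma~\ref{sync}, written multiplicatively, gives $a\in A$ with $C_{Q_i}(t_ia)\le C_{Q_i}(v_i)$ for all $i$. By \eqref{lift}, \eqref{conj} and \eqref{cent},
\begin{equation}\label{end}
P_i\cap R_i^{ya}=Q_i\cap Q_i^{t_ia}\le Q_i\cap Q_i^{v_i}\le P_i\cap S_i.
\end{equation}
The last group is $O_{p_i}(G)$, so $x=ya$ is as required. \qed

\section{Two consequences}\label{s:more}

Groups of odd order are solvable \cite{FT} and have $(*)_p$ for every $p$ \cite{Ito}. So Theorem~\ref{main} applies to them, as observed in \cite{HLRS}. The case $H=K$ of the next statement is \cite[Corollary~1.3]{HLRS}. As usual, $F(G)$ is the Fitting subgroup.

\begin{corollary}
If $H$ and $K$ are nilpotent subgroups of a group $G$ of odd order, then $H\cap K^x\le F(G)$ for some $x\in G$.
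\end{corollary}

\begin{proof}
For each prime $p_i$ dividing $|G|$, choose Sylow $p_i$-subgroups $P_i\ge O_{p_i}(H)$ and $R_i\ge O_{p_i}(K)$ of $G$. Take $x$ from Theorem~\ref{main}. The Sylow $p_i$-subgroup of $H\cap K^x$ lies in $P_i\cap R_i^x=O_{p_i}(G)\le F(G)$.
\end{proof}

The same induction proves the conjecture of Lisi and Sabatini for all metanilpotent groups, without assuming $(*)_p$. For groups of odd order this is in \cite{LS}. We have not seen the general case stated.

\begin{proposition}
Suppose that $G/F(G)$ is nilpotent. Let $P_i,R_i,S_i$ be Sylow $p_i$-subgroups of $G$, for distinct primes $p_1,\dots,p_n$. Then there is $x\in G$ with $P_i\cap R_i^x\le P_i\cap S_i$ for all $i$.
\end{proposition}

The conjecture follows by taking $R_i=P_i$ and choosing $S_i$ with $P_i\cap S_i$ minimal.

\begin{proof}
Use induction on $|G|$, and let $A$ be a minimal normal subgroup of $G\ne1$, an elementary abelian $p$-group. By induction there is $y\in G$ such that
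\[
L_i:=P_iA\cap R_i^yA\le S_iA\qquad\text{for all } i.
\]
With these $L_i$, \eqref{lift} holds. If $p_i=p$, then $L_i\le S_i$, so every $x\in yA$ works for this $i$.

Let $p_i\ne p$. The group $L_i$ contains $A$ and lies in each of $P_iA$, $R_i^yA$ and $S_iA$. By Dedekind's law, $Q_i=P_i\cap L_i$, $R_i^y\cap L_i$ and $S_i\cap L_i$ are complements to $A$ in $L_i$. They are therefore Sylow $p_i$-subgroups of $L_i$, so \eqref{cent} and \eqref{conj} hold.

Since $A\cap Z(F(G))\neq1$, minimality gives $A\le Z(F(G))$. Thus $G/C_G(A)$ is nilpotent, and the actions of the $Q_i$ on $A$ commute. Lemma~\ref{sync} gives $a\in A$ as before. This element normalizes every $L_i$, so \eqref{end} holds and $x=ya$ works.
\end{proof}

\end{document}
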